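\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\an}{^{\mathrm{an}}}
\newcommand{\RG}{R\Gamma}
\newcommand{\trunc}{\mathrm t_0}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
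\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{A characterization of the derived Artin stacks satisfying GAGA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a derived Artin $n$-stack of finite type over $\C$, not assumed separated. We prove that $\Coh(X)\to\Coh(X\an)$ is fully faithful if and only if the coherent cohomology of $X$ is finite dimensional. We then prove that it is an equivalence if and only if, in addition, holomorphic line bundles are algebraic on certain smooth models of the closures of the points of $X$. For affine stabilizers, this last condition is the vanishing of $H^1(\cO)$ on these models. As applications, formal GAGA implies analytic GAGA for such stacks, and GAGA holds in the presence of a proper good moduli space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Porta's GAGA theorem \cite[Theorem 7.2]{Po} states that, for a proper derived Artin stack $X$ over $\C$, analytification is an equivalence $\Coh(X)\simeq\Coh(X\an)$ of unbounded stable $\infty$-categories. A proper stack has proper stabilizers. The theorem therefore does not apply to moduli stacks of sheaves, or even to $[\bA^1/\Gm]$. Once affine stabilizers are allowed, finiteness of cohomology is no longer enough: the character $u\mapsto e^u$ defines a non-algebraic line bundle on $B\Ga$. In this paper we determine exactly which stacks of finite type satisfy GAGA.

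\medskip
\paragraph{\textbf{Main results}}
Artin stacks may be $n$-geometric for any $n$. A derived Artin stack is \emph{of finite type} if it is locally almost of finite presentation over $\C$ and strongly quasi-compact. It is \emph{cohomologically proper} if $H^i(X,\cF)$ is finite dimensional for all $i$ and all $\cF\in\Coh^\heartsuit(X)$.

\begin{thm}\label{A}
Let $X$ be a derived Artin stack of finite type. Then $\Coh(X)\to\Coh(X\an)$ is fully faithful if and only if $X$ is cohomologically proper. In that case every $\cF\in\Coh^\heartsuit(X\an)$, algebraizable or not, has finite dimensional cohomology groups.
\end{thm}

Let $x\in X(\C)$, and let $G_x=\pi_1(\trunc X,x)$ be its stabilizer. The reduced closure of $x$ contains the residual gerbe of $x$ as a dense open substack. Normalize this closure in the finite \'etale cover of the gerbe defined by the identity component $G_x^\circ$. Then resolve singularities, so that the complement of the open point is a simple normal crossing divisor. We call the resulting smooth stack $Y_x$ an \emph{orbit model} of $x$. For $X=[Z/G]$, it is the quotient by $G$ of a smooth equivariant embedding of $G/G_x^\circ$ which is proper over $Z$. Any choice of orbit models may be used below.

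\begin{thm}\label{B}
Let $X$ be a derived Artin stack of finite type. Then $\Coh(X)\to\Coh(X\an)$ is an equivalence if and only if:
\begin{enumerate}
\item $X$ is cohomologically proper, and
\item for every $x\in X(\C)$, every line bundle on $Y_x\an$ is algebraizable.
\end{enumerate}
If (1) holds and $G_x$ is affine, then condition (2) at $x$ is equivalent to $H^1(Y_x,\cO)=0$.
\end{thm}

For stacks with affine stabilizers the criterion is thus purely algebraic. It cannot be expressed through the stabilizers alone (Example \ref{eg:weights}). Proper stacks satisfy it (Remark \ref{rem:proper}), and so do the following.

\begin{thm}[cf.\ Corollaries \ref{cor:formal} and \ref{cor:reductive}]
Let $X$ be a cohomologically proper derived Artin stack of finite type with affine stabilizers. Then $\Coh(X)\simeq\Coh(X\an)$ in each of these cases:
\begin{enumerate}
\item $\trunc X$ satisfies formal GAGA over $\C[\![\varepsilon]\!]$;
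\item $\trunc X$ is a $1$-stack whose closed points have reductive stabilizers, for instance one with a proper good moduli space.
\end{enumerate}
\end{thm}

The proof has two main steps. In Section \ref{sec:bounded} we show that cohomological properness lets us replace an atlas of $X\an$ by a bounded part of it. This plays the role of Weyl's unitary trick and gives Theorem \ref{A}. In Section \ref{sec:regular} we show that the meromorphic connections attached to an analytic sheaf on $Y_x$ are regular, provided GAGA holds on the boundary of $Y_x$. Theorem \ref{B} follows by noetherian induction.

\medskip
\paragraph{\textbf{Relation to other works}}
The proper case is due to Porta and Yu \cite{PY} for underived higher stacks and to Porta \cite{Po} for derived ones. We follow \cite{Po} to pass from the heart to unbounded complexes. Those papers also contain relative statements, which we do not address. Holstein and Porta \cite[Proposition 5.33]{HP} treat $BG$ for connected reductive $G$. The role of additive characters for general linear groups goes back to Hochschild and Mostow \cite{HM}. Other approaches to GAGA for proper spaces are developed in \cite{Ha,CS,Wa}. Cohomological properness and the formal analogue of our question are studied by Halpern-Leistner and Preygel \cite{HLP}; see also \cite{GZB,AHR}.

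Our main external input is the resolution of turning points of Kedlaya and Mochizuki \cite{Ke,Mo}. The obstruction argument in Lemma \ref{lem:ueda} is modeled on Ueda's theory \cite{Ue}. Lemma \ref{lem:contract} extends to hypercovers an argument used in \cite{BdJ}, and Lemma \ref{lem:flatten} is a variant of flattening by blow-ups \cite{RG}.

\medskip
\paragraph{\textbf{Notations and conventions}}
Complexes are indexed cohomologically, and a \emph{sheaf} lies in degree $0$. Outside Section \ref{sec:gaga}, \emph{stack} means underived Artin stack of finite type over $\C$. A \emph{chart} is a smooth morphism from an affine scheme. Singular (co)homology has complex coefficients unless indicated, and $\widetilde H_{-1}(\emptyset)=\C$. Three lemmas that do not involve cohomological properness are proved in the appendix.

\section{Review of higher Artin stacks}

\subsection{Presentations}
By \cite[Theorem 4.7]{Pr}, a stack $X$ has a \emph{presentation}. This is a simplicial affine scheme of finite type $U_\bullet$ with colimit $X$, whose horn maps $U_n\to\Hom(\Lambda^n_j,U_\bullet)$ are smooth surjections, and isomorphisms for $n$ larger than some $N$. The $U_n$ are charts, and $X\an$ is the colimit of $U_\bullet\an$. Quasi-coherent sheaves are cartesian sheaves on $U_\bullet$, and their cohomology is computed by totalization. The same holds for coherent sheaves on $X\an$.

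Let $V\to U_0$ be a morphism of affine schemes of finite type. Define a bisimplicial affine scheme
\[ Q(V)_{k,n}=V\times_{U_k}U_{k+n+1}, \]
using the degeneracy $U_0\to U_k$ and the first $k+1$ vertices. It has a projection $q$ to $V$, and a projection $g$ to $U_n$ given by the last $n+1$ vertices. The d\'ecalage description of the path spaces of a Kan complex gives two properties, valid also after analytification:
\begin{enumerate}
\item[(Q1)] for each $n$, $Q(V)_{\bullet,n}$ is a presentation of $V\times_XU_n$, naturally in $n$;
\item[(Q2)] for each $k$, $Q(V)_{k,\bullet}\to V$ is a smooth hypercover.
\end{enumerate}

\subsection{Birational geometry}
Every quasi-coherent sheaf $\cF$ is the union of its coherent subsheaves. Indeed, if $p\colon U_0\to X$ and $p^*\cF=\bigcup M_\lambda$ with $M_\lambda$ coherent, take the subsheaves $\cF\cap p_*M_\lambda$. This works over any ground field. It implies that coherent sheaves extend from open substacks.

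Blow-ups, normalization, and functorial resolution and principalization \cite{Ko} commute with smooth surjective base change. They are therefore defined for stacks. We call a morphism \emph{projective} if it is a finite composite of closed immersions and projections $\bP(\cG)\to X$ with $\cG$ coherent. Finite morphisms are projective. Direct images along projective morphisms preserve coherence and commute with analytification, as one checks on charts.

By \cite[\S\S2.2--2.3]{To}, the stabilizers $G_x$ are algebraic groups, and an integral stack has a dense open substack $X^\circ$ which is a gerbe over a variety. If this variety is a point $x$, we say that $X$ has a \emph{dense open point}. Coherent sheaves on $X^\circ$, respectively on its analytification, are then the finite dimensional algebraic, respectively holomorphic, representations of $G_x$.

\begin{lem}\label{lem:cp}
Let $X$ be cohomologically proper.
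\begin{enumerate}
\item Stacks projective over $X$, and root stacks of $X$, are cohomologically proper.
\item If $B$ is a scheme of finite type and $\cG$ is coherent on $X\times B$, the higher direct images of $\cG$ on $B$ are coherent.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the Leray spectral sequence. For (2), localize on $B$, embed it in $\bP^n$ and extend $\cG$. By Beilinson's resolution of the diagonal, a coherent sheaf on $X\times\bP^n$ is a finite extension of objects $\cG_j\boxtimes\cO(-j)$ with $\cG_j\in\Coh^{\mathrm b}(X)$. For these the claim is clear.
\end{proof}

\section{Bounded charts}\label{sec:bounded}

Fix a cohomologically proper stack $X$ with a presentation $U_\bullet$. Embed $U_0,\dots,U_N$ as closed subschemes of affine spaces with the sup norm. For $u\in U_n(\C)$, let $\rho(u)$ be the maximum of $\|\theta^*u\|$ over all $\theta\colon[m]\to[n]$ with $m\le N$. This function is proper and semialgebraic, and simplicial operators do not increase it. Put
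\[ U_n^r=\{\rho<r\},\qquad \overline U{}^r_n=\{\rho\le r\},\qquad Q(V)^r=g^{-1}(U^r_\bullet). \]
The spaces $U_n^r$ and $Q(V)^r_{k,n}$ are Stein, and $\overline U{}^r_n$ is compact. For $x\in U_0(\C)$ put $\Phi_x^r=Q(x)^r$. By (Q1), this bisimplicial manifold presents the fiber of $|U_\bullet^r|\to X\an$ at $x$.

\begin{thm}\label{thm:acyclic}
For all $i$ and $r$ there is $r'>r$ such that $\widetilde H_i(\Phi^r_x)\to\widetilde H_i(\Phi^{r'}_x)$ is zero for every $x\in U_0(\C)$.
\end{thm}

The point is that $r'$ does not depend on $x$. The case $i=-1$ reads:

\begin{cor}\label{cor:compact}
For large $r$, the map $U_0^r\to X\an$ is surjective.
\end{cor}

We first prove the theorem along a curve.

\begin{lem}\label{lem:curve}
Let $C$ be a smooth affine curve, with a morphism $\gamma\colon C\to U_0$ and an \'etale morphism $t\colon C\to\Gm$. For all $i$ and $r$ there are $r'>r$ and $\epsilon>0$ such that $\widetilde H_i(\Phi^r_{\gamma(c)})\to\widetilde H_i(\Phi^{r'}_{\gamma(c)})$ is zero whenever $t(c)\in(0,\epsilon)$.
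\end{lem}

\begin{proof}
Put $P=Q(C)$, $S_n=U_n\times\bA^1$ and $h=(g,t)\colon P_{k,n}\to S_n$. Hats denote $t$-adic completions.

\emph{Step 1.} For a bounded below quasi-coherent complex $\cG$ on $X\times\bA^1$, the map
\[ \C[\![t]\!]\otimes_{\C[t]}\RG(X\times\bA^1,\cG)\longrightarrow\Tot_n\big(\widehat{\cO(S_n)}\otimes_{\cO(S_n)}\RG(S_n,\cG)\big) \]
is an equivalence. Indeed, if $\cG$ is a coherent sheaf, the target is the derived completion of $\RG(X\times\bA^1,\cG)$, whose cohomology modules are finitely generated by Lemma \ref{lem:cp}. The general case follows by filtered colimits and truncations.

Apply this to the derived direct image of $\cO_C$. By (Q1) we obtain
\[ \C[\![t]\!]\otimes\cO(C)\simeq\Tot_{k,n}\big(\widehat{\cO(S_n)}\otimes\cO(P_{k,n})\big). \]
The module $\Omega^p_P$ is an extension of $\Omega^p_{P/C}$ by $dt\wedge\Omega^{p-1}_{P/C}$. By (Q2) and Lemma \ref{lem:contract}, relative forms of positive degree contribute nothing to the totalization. Hence
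\begin{equation}\label{eq:dR}
\C[\![t]\!]\otimes\Omega^\bullet(C)\simeq\Tot_{k,n}\big(\widehat{\cO(S_n)}\otimes\Omega^\bullet(P_{k,n})\big).
\end{equation}

\emph{Step 2.} Let $\psi$ denote nearby cycles at $t=0$, with monodromy $T$. Let $\Psi$ be the cone of
\[ \C^{\deg t}=\psi(Rt_*\C)\longrightarrow\Tot_{k,n}\RG\big(U_n\an,\psi(Rh_*\C)\big). \]
By constructibility and the monodromy theorem, each $H^i(\Psi)$ is finite dimensional and $T$ acts on it quasi-unipotently. The fiber of $T-1$ on $\psi(Rh_*\C)$ is $(Rh_*\C)|_{t=0}$. By Lemma \ref{lem:dR}(2), the equivalence \eqref{eq:dR} therefore says that $T-1$ is invertible on $\Psi$. Apply the same argument to the curve obtained from $C$ by extracting an $e$-th root of $t$. It shows that $T^e-1$ is invertible on $\Psi$ for every $e\ge1$. So $\Psi=0$.

\emph{Step 3.} Let $P^{r,\epsilon}\subset P\an$ be the locus where $\rho\circ g<r$ and $t\in(0,\epsilon)$. Let $\Psi^r$ be the cone of $\C^{\deg t}\to\colim_{\epsilon\to0}\Tot\RG(P^{r,\epsilon},\C)$. By Lemma \ref{lem:dR}(3),
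\[ \RG\big(\overline U{}_n^r,\psi(Rh_*\C)\big)\simeq\colim_{r_1\downarrow r,\ \epsilon\to0}\RG(P_{k,n}^{r_1,\epsilon},\C). \]
Thus $R\lim_r\Psi^r\simeq\Psi=0$. Apply Hardt's semialgebraic triviality theorem to the function $t$ on the finitely many spaces $P^{r,\epsilon}_{k,n}$ that matter in degree $i$. It shows that restriction to a fiber is an isomorphism
\[ H^i(\Psi^r)\simeq\bigoplus_{t(c)=s}\widetilde H^i(\Phi^r_{\gamma(c)}) \]
for all sufficiently small $s>0$, depending on $r$ and $i$. These spaces are finite dimensional. The tower $(H^i(\Psi^r))_r$ is therefore Mittag-Leffler with zero limit, so $H^i(\Psi^{r'})\to H^i(\Psi^r)$ is zero for some $r'$. Dualizing gives the lemma.
\end{proof}

For a smooth map $q$ of analytic spaces of relative dimension $d$, write $q_\sharp=Rq_![2d]$ for the left adjoint of $q^{-1}$. For $V\to U_0$ define a complex of sheaves on $V\an$ by
\begin{equation}\label{eq:E}
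E_V^r=\operatorname{fib}\Big(\colim_{k,n}q_\sharp\C_{Q(V)^r_{k,n}}\longrightarrow\C_{V\an}\Big).
\end{equation}
Its stalk at a point above $x\in U_0(\C)$ is the reduced chain complex of $\Phi_x^r$.

\begin{proof}[Proof of Theorem \ref{thm:acyclic}]
Let $\Sigma$ be the set of pairs $(x,r')$ with $r'>r$ for which the map is nonzero. Perform the construction \eqref{eq:E} over $U_0(\C)\times(r,\infty)$, with the radius as a parameter. It exhibits the maps in question as the stalks of a morphism of semialgebraically constructible sheaves. So $\Sigma$ is semialgebraic. It is also stable under decreasing $r'$.

If the theorem fails, semialgebraic choice gives a continuous semialgebraic path $s\mapsto x(s)$, defined for small $s>0$, with $(x(s),1/s)\in\Sigma$. The complex coordinates of $x(s)$ are algebraic functions of $s$. Hence, for small $s$, the points $(x(s),s)$ lie on a smooth affine curve in $U_0\times\Gm$ which is \'etale over $\Gm$. This contradicts Lemma \ref{lem:curve} as soon as $s<\min(\epsilon,1/r')$.
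\end{proof}

\section{Cartan--Serre theorem for cohomologically proper stacks}

We keep the notation of Section \ref{sec:bounded}. For a coherent sheaf $\cF$ on $X\an$, let $K^r(\cF)$ be the cone of $\RG(X\an,\cF)\to\Tot\Gamma(U^r_\bullet,\cF)$.

\begin{prop}\label{prop:bounded}
For all $i$ and $r$ there is $r'>r$, independent of $\cF$, such that $H^iK^{r'}(\cF)\to H^iK^r(\cF)$ is zero.
\end{prop}

\begin{proof}
Put $X^r=|U^r_\bullet|$. By descent, $K^r(\cF)$ is the totalization over $m$ of the cones $K_m^r$ of
\[ \RG(U_m\an,\cF)\longrightarrow\RG(U_m\an\times_{X\an}X^r,\cF). \]
Fix $V=U_m$, mapped to $U_0$ by a vertex, and write $Q=Q(V)$. Naturally in $r$, the target is
\[ \Tot\Gamma(Q^r,q^*\cF_V)\simeq\Tot\Gamma(Q^r,\Omega^\bullet_{Q/V}\otimes q^*\cF_V)\simeq\Tot\RG(Q^r,q^{-1}\cF_V). \]
Here we used, in order, (Q1), then (Q2) with Lemma \ref{lem:contract}, then the relative holomorphic Poincar\'e lemma. Hence $K^r_m\simeq R\Hom_\C(E^r_V,\cF_V)$.

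The group $H^iK^r(\cF)$ thus has a finite filtration, natural in $r$. Its graded pieces are subquotients of the groups $\Ext^a_\C(\mathcal H^{-j}(E^r_{U_m}),\cF)$, where $a,m\ge0$, $j\ge-1$ and $a+m+j=i$. By Theorem \ref{thm:acyclic}, one increase of $r$ induces zero on all the sheaves $\mathcal H^{-j}(E^r_{U_m})$ involved, and hence on all graded pieces. Repeat as many times as the filtration has steps.
\end{proof}

\begin{thm}\label{thm:CS}
Let $X$ be cohomologically proper.
\begin{enumerate}
\item For every coherent sheaf $\cF$ on $X\an$, the spaces $H^i(X\an,\cF)$ are finite dimensional.
\item For a filtered system of such sheaves, $\colim H^i(X\an,\cF_\lambda)\simeq H^i(X\an,\colim\cF_\lambda)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Write $H=H^i(X\an,\cF)$ and $H(r)=H^i(U_\bullet^r,\cF)$. By Proposition \ref{prop:bounded} we can choose $r<r'$ so that $H$ injects into $H(r)$ and is the image of $H(r')$. Let $Z$ and $Z'$ be the Fr\'echet spaces of $i$-cocycles on $U\an_\bullet$ and on $U^{r'}_\bullet$. Consider the Fr\'echet space of triples $(z,z',c)$ with $z\in Z$, $z'\in Z'$ and $z'-z=dc$ on $U^r_\bullet$. The map $(z,z',c)\mapsto z'$ to $Z'$ is surjective, and the map $(z,z',c)\mapsto z|_{U_i^{r'}}$ is compact. By Schwartz's theorem, the image of their difference has finite codimension. This image lies in the kernel of the surjection $Z'\to H$.

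(2) Proposition \ref{prop:bounded} also holds for the compact sets $\overline U{}^r_\bullet$, which are interleaved with the $U^r_\bullet$. Their cohomology commutes with filtered colimits. Since $r'$ is independent of $\lambda$, the cones of
\[ \colim\RG(X\an,\cF_\lambda)\longrightarrow\RG(\overline U{}^r_\bullet,\colim\cF_\lambda) \]
form a tower with pro-zero cohomology. Now take the limit over $r$.
\end{proof}

\begin{thm}\label{thm:comparison}
A stack $X$ is cohomologically proper if and only if $\RG(X,\cF)\to\RG(X\an,\cF\an)$ is an equivalence for every coherent sheaf $\cF$.
\end{thm}

\begin{proof}
The space $H^i(X,\cF)$ has at most countable dimension, while $H^i(X\an,\cF\an)$ is the cokernel of a continuous map of Fr\'echet spaces. By Baire's theorem and the open mapping theorem, such a cokernel cannot have countably infinite dimension. This proves the ``if'' part.

Suppose $X$ is cohomologically proper. For a bounded below quasi-coherent complex $\cF$, let $\Delta(\cF)$ be the cone of the comparison map. By Theorem \ref{thm:CS}, $\Delta$ commutes with filtered colimits of sheaves. Moreover $\Delta(\cF)$ has cohomology of at most countable dimension if the cohomology sheaves of $\cF$ are countably generated.

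Let $p\colon U_0\to X$. We claim that $\Delta(Rp_*M)=0$ for every coherent sheaf $M$. We induct on the dimension of the support, and may assume $M=\cO_V$ with $V$ integral.

If $V$ is a point, put $P=Q(V)$. Then
\begin{align*}
\RG(X\an,(Rp_*M)\an)&\simeq\Tot\RG\big(U_n\an,\cO_{U_n\an}\otimes\cO(P_{k,n})\big)\\
&\simeq\Tot\RG\big(U_n\an,\cO_{U_n\an}\otimes\Omega^\bullet(P_{k,n})\big)\simeq\Tot\RG(P\an,\C)\simeq\C.
\end{align*}
The first equivalence is (Q1). The second is Lemma \ref{lem:contract}, applied to the cosimplicial modules $H^j(U_n\an,\cO_{U_n\an}\otimes\cO(P_{k,n}))$. The third is Lemma \ref{lem:dR}(1), and the last is (Q2). The comparison map sends $1$ to $1$, so it is an equivalence.

If $\dim V>0$, choose a nonconstant $z\in\cO(V)$. By induction, $z-b$ acts invertibly on $H^i\Delta(Rp_*M)$ for every $b\in\C$. This group is then a $\C(z)$-vector space of at most countable dimension over $\C$, so it is zero.

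The claim extends to quasi-coherent $M$ by filtered colimits. Finally, for a quasi-coherent sheaf $\cF$, the cone $\cF'$ of $\cF\to Rp_*p^*\cF$ lies in degrees $\ge0$, and $\Delta(\cF)\simeq\Delta(\cF')[-1]$. So if $\Delta$ sends all quasi-coherent sheaves to degrees $\ge a$, it sends them to degrees $\ge a+1$. Starting from $a=-1$, we get $\Delta=0$.
\end{proof}

\section{Algebraizable sheaves}

We say that a stack \emph{satisfies GAGA} if it is cohomologically proper and every coherent sheaf on its analytification is algebraizable.

\subsection{D\'evissage}

\begin{lem}\label{lem:sorites}
Let $X$ be cohomologically proper.
\begin{enumerate}
\item Algebraizable sheaves on $X\an$ are stable under kernels, cokernels and extensions.
\item Let $Z\subset X$ be a closed substack satisfying GAGA, and let $\cF\to\cF'$ be a map of coherent sheaves on $X\an$ which is an isomorphism outside $Z$. If one of them is algebraizable, so is the other.
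\item If $X$ satisfies GAGA, so do its root stacks and all stacks projective over it.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Local $\Ext$ sheaves are coherent and commute with analytification. By Theorem \ref{thm:comparison}, analytification preserves $\Hom$ and $\Ext^1$.

(2) By Corollary \ref{cor:compact}, the kernel and cokernel are killed by a power of the ideal of $Z$. They are thus finite extensions of sheaves on $Z\an$, and (1) applies.

(3) Closed immersions are clear. Let $f\colon X'\to X$ be $\bP(\cG)$ or a root stack, with tautological line bundle $\cO(1)$. A coherent sheaf $\cF$ on $X'^{\mathrm{an}}$ is a quotient of a finite sum of sheaves $(f^*f_*\cF(j))(-j)$. For a root stack of order $m$, take $0\le j<m$. For $\bP(\cG)$, one large $j$ suffices, by the theorem of Grauert and Remmert and Corollary \ref{cor:compact}. These sheaves are algebraizable. Repeat with the kernel and use (1).
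\end{proof}

\begin{lem}\label{lem:pencil}
Let $X$ be cohomologically proper, with a morphism $f\colon X\to\bP^1$ whose closed fibers satisfy GAGA. Then $X$ satisfies GAGA.
\end{lem}

\begin{proof}
The stack $X$ is defined over a countable field $k$. A coherent sheaf on $X$, viewed as a quasi-coherent sheaf on $X_k$, is a union of coherent subsheaves. So there is a countable family of coherent sheaves $\cG_j$ on $X$ such that every coherent sheaf is a quotient of one of them.

Let $\cF$ be coherent on $X\an$, let $z$ be the coordinate on $\bA^1$, and put $\cF(n)=\cF\otimes f^*\cO(n\cdot\infty)$. By Theorem \ref{thm:CS}, the $\C[z]$-modules $M_j=\colim_n\Ext^1(\cG_j\an,\cF(n))$ have at most countable dimension. Hence $z-b$ is injective on all $M_j$ for all but countably many $b$. It is also injective on $\cF$ for all but countably many $b$, since the associated subvarieties of $\cF$ on a chart are locally finite. Choose $b$ with both properties.

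The restriction of $\cF$ to the fiber $X_b$ is a quotient of some $\cG_j\an$. The obstruction to lifting the quotient map lies in the kernel of $z-b$ on $M_j$. So for some $n$ there is a map $\cG_j(-n)\an\to\cF$ whose cokernel $\mathcal C$ vanishes along $X_b$. Then $1/(z-b)$ belongs to the finite dimensional algebra $\operatorname{End}(\mathcal C)$, so it satisfies a polynomial equation. Thus $\mathcal C$ is supported on finitely many fibers.

Apply the same argument to the kernel of $\cG_j(-n)\an\to\cF$. We obtain a map from an algebraizable sheaf to $\cF$ which is an isomorphism outside finitely many fibers. Lemma \ref{lem:sorites}(2) concludes.
\end{proof}

\subsection{Line bundles}

\begin{lem}\label{lem:pic}
Let $Y$ be smooth and cohomologically proper, with a dense open point $Y^\circ$ of stabilizer $G$. If all line bundles on $Y\an$ are algebraizable, then $H^1(Y,\cO)=0$. The converse holds if $G$ is connected and affine.
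\end{lem}

\begin{proof}
Theorem \ref{thm:comparison} and the exponential sequence give an exact sequence
\[ H^1(Y\an,\mathbb Z)\to H^1(Y,\cO)\to\Pic(Y\an)\xrightarrow{c_1}H^2(Y\an,\mathbb Z). \]
The first group is countable. So is $\Pic(Y)$, since the algebraic characters of $G$ form a countable group and $Y\smallsetminus Y^\circ$ has finitely many components. If $\Pic(Y)$ surjects onto $\Pic(Y\an)$, then $H^1(Y,\cO)$ is countable, hence zero.

Conversely, suppose $H^1(Y,\cO)=0$, so that $c_1$ is injective. A holomorphic character of a connected affine group factors through its abelianization $\Gm^a\times\Ga^b$. It is thus an algebraic character times the exponential of an additive one. After twisting by an algebraic line bundle, a line bundle $\mathcal L$ on $Y\an$ therefore has $c_1(\mathcal L)|_{Y^\circ}=0$. Then $c_1(\mathcal L)$ is an integral combination of classes of boundary divisors, so $\mathcal L$ is algebraizable.
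\end{proof}

\subsection{Unipotent bundles}
A vector bundle is \emph{unipotent} if it is an iterated extension of copies of $\cO$. We call $f\colon W\to B$ a \emph{good fibration} if $B$ is a smooth projective variety, $f_*\cO=\cO$ and $R^1f_*\cO=0$. In that case $f^*$ is an equivalence on unipotent bundles.

\begin{lem}\label{lem:fibration}
Let $W$ be an integral stack satisfying GAGA, with a morphism to a projective variety $B_0$. There are a projective surjection $W'\to W$, with $W'$ integral, and a good fibration $W'\to B$ through which $W'\to B_0$ factors.
\end{lem}

\begin{proof}
A dense open substack of $W$ is a gerbe over a variety. Compactify this variety over $B_0$ and resolve the closure of the graph. We may then assume that $W$ is smooth and maps to a projective variety $B_1$ over $B_0$, with general fibers that are smooth and have a dense open point.

Apply the reduced fiber theorem \cite[Theorem 3.5.5]{Te} to a surjective chart $U$ of $W$. It gives an alteration $B\to B_1$ and a finite map $U'\to U\times_{B_1}B$, which is an isomorphism on generic fibers, such that $U'\to B$ is flat with reduced fibers. We may take $B$ smooth and projective. By Serre's criterion $U'$ is normal, so it is the normalization of the closure of the generic fiber. Let $W'$ be obtained from $W\times_{B_1}B$ in the same way. Then $f\colon W'\to B$ is flat with reduced fibers, and $W'$ satisfies GAGA.

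The sheaves $R^if_*\cO$ are coherent by Lemma \ref{lem:cp}. The algebra $f_*\cO$ is torsion free of rank one, so it equals $\cO_B$. By the theorem on formal functions, which follows from coherence, the fibers are connected. As they are reduced and cohomologically proper, $H^0(W'_b,\cO)=\C$ for all $b\in B(\C)$. Cohomology and base change now gives $f_*f^*M=M$ for every coherent $M$. Taking locally $M=\cO_B/(\beta)$ shows that $R^1f_*\cO$ is torsion free. It vanishes generically, by Lemma \ref{lem:pic} applied to the general fibers. Hence it is zero.
\end{proof}

\begin{prop}\label{prop:flat}
Let $Z$ be a reduced stack with normal crossing singularities which satisfies GAGA. There are local systems $\C=\Lambda_0\subset\Lambda_1\subset\cdots$ on $Z\an$ such that $\colim_nH^1(Z\an,\Lambda_n\otimes\cO)=0$.
\end{prop}

\begin{proof}
It suffices to attach functorially to each unipotent bundle $E$ a local system $\Lambda(E)\subset E\an$ with $\Lambda(E)\otimes\cO=E\an$ and $\Lambda(\cO)=\C$. Indeed, put $E_0=\cO$ and let $E_{n+1}$ be the universal extension of $H^1(Z,E_n)\otimes\cO$ by $E_n$. The maps $H^1(Z,E_n)\to H^1(Z,E_{n+1})$ vanish, so we can take $\Lambda_n=\Lambda(E_n)$.

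On a smooth projective variety the construction is well known (compare \cite{Si}). The antiholomorphic forms, with zero differential, are a quasi-isomorphic subalgebra of the Dolbeault algebra. By induction on the rank, every unipotent bundle is therefore given by an operator $\bar\partial+\theta$, where $\theta$ is a strictly triangular matrix of antiholomorphic $1$-forms with $\theta\wedge\theta=0$. For the same reason, morphisms between such bundles are constant matrices. The flat connection $d+\theta$ is thus functorial and compatible with pullback.

By Lemma \ref{lem:fibration}, there is a projective surjection $W\to Z$ whose source is a disjoint union of integral stacks with good fibrations; write $W\to B$ for their union. So $E|_W$ has a functorial flat structure. Apply the lemma again to the components of $(W\times_ZW)_{\mathrm{red}}$, mapped to $B\times B$. On the resulting cover, both pullbacks of this flat structure equal the one defined by the new good fibration. As the cover is proper and surjective, the two pullbacks agree on $(W\times_ZW)_{\mathrm{red}}$.

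Now work on a chart of $Z$, and fix a basis of $E$ at a point $u$. At each point of $W$ above $u$, extend it to a germ of flat frame. By the agreement just proved and by properness, these germs glue to a flat frame on the preimage of a neighborhood of $u$, constant along the fibers of $W\to Z$. This frame descends to a continuous frame of $E$. It is holomorphic because normal crossing spaces are weakly normal. These frames have locally constant transition matrices, and they define $\Lambda(E)$.
\end{proof}

\section{Regularity along the boundary}\label{sec:regular}

Throughout this section, $Y$ is a smooth cohomologically proper stack with a dense open point $Y^\circ$ of connected stabilizer $G$. We assume that $D=Y\smallsetminus Y^\circ$ is a simple normal crossing divisor, and that $D$ \emph{satisfies GAGA}. By Lemma \ref{lem:sorites}, these assumptions pass to root stacks along components of $D$, and to projective birational modifications which are smooth with simple normal crossing boundary.

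\begin{thm}\label{thm:regular}
Let $\cF$ be a coherent sheaf on $Y\an$. Every section of $\cF$ over $(Y^\circ)\an$ extends to a section of $\cF(nD)$ for some $n$.
\end{thm}

Fix a presentation $U_\bullet$ of $Y$. Let $L$ be the relative tangent bundle of $d_1\colon U_1\to U_0$, restricted along the degeneracy. The differential of $d_0$ is a map $a\colon L\to T_{U_0}$. Differentiating descent data, we let each section $\ell$ of $L$ act on every coherent sheaf, algebraic or analytic, by a derivation over $a(\ell)$. Sections defined on the stack are killed by $L$. Over $Y^\circ$, the bundle $L$ surjects onto the Atiyah algebroid of the tautological $G$-torsor. In particular, $a$ is surjective outside $D$.

\begin{lem}\label{lem:ueda}
There is no nonzero effective divisor $R$, supported on $D$, such that the restriction of $\cO(R)$ to $R_{\mathrm{red}}$ is semiample.
\end{lem}

\begin{proof}
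Suppose $R$ exists. After taking roots of suitable orders along its components, all its multiplicities are equal. So we may assume that $R$ is reduced.

Let $R\to\bP^l$ be given by generating sections of $\cO(mR)|_R$. Let $F$ be the fiber over a general point of an irreducible component of the closure of the image. By generic smoothness on the strata of $R$, the ideal $I$ of $F$ in $Y$ is locally $(x_1\cdots x_k,y_1,\dots,y_c)$, where the $x_i$ and $y_j$ are part of a coordinate system. There is an exact sequence
\[ 0\to\cO(-R)|_F\to I/I^2\to\cO_F^{\,c}\to0, \]
and $\cO(R)|_F$ is torsion. Choose a finite \'etale cover $\nu\colon Z\to F$ and a trivialization $s$ of $\nu^*\cO(-R)$. All the bundles $\nu^*(I^j/I^{j+1})$ are then unipotent.

The stack $Z$ satisfies GAGA, so Proposition \ref{prop:flat} provides local systems $\Lambda_n$. For a coherent sheaf $\cG$ supported on $F$, put
\[ h^i(\cG)=\colim_nH^i(Y\an,\nu_*\Lambda_n\otimes_\C\cG\an). \]
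Then $h^1(I^j/I^{j+1})=0$ for all $j$. Hence $s\in h^0(I/I^2)$ lifts to $h^0(I/I^j)$ for every $j\ge2$.

Pick $u\in U_0(\C)$ above $F$ and lying on a single component of $R$. Choose local coordinates at $u$ one of which, $x$, is an equation of $R$. Apply to the lift a linear form on the stalk $(\nu_*\Lambda_n)_u$ which vanishes on all sheets but one and takes the value $1$ on $1\in\Lambda_0$ on that sheet. We obtain a holomorphic germ $s_j$ at $u$ such that $s_j$ is a unit times $x$ modulo $I^2$, and $a(L)s_j\subset I^j$. In particular $\partial_xs_j$ is a unit.

Let $\delta$ be an equation of $D$. Then $\delta^b\partial_x\in a(L)$ for some $b$ independent of $j$. Hence $\delta^b\in I_u^j$ for every $j$, contradicting Krull's intersection theorem.
\end{proof}

We will use the following case of \cite[Theorem 8.2.1]{Ke}.

\begin{thm}[Kedlaya]\label{thm:kedlaya}
Let $U$ be a smooth variety and $D\subset U$ a divisor. Consider a flat connection with poles along $D$ on the formal completion of $U$ along $D$. There is a proper birational map $\widetilde U\to U$, with $\widetilde U$ smooth, such that the preimage of $D$ has normal crossings and the connection is \emph{good} at each closed point $u$ of this preimage.
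\end{thm}

Goodness means the following. Let $x_1\cdots x_k$ be an equation of the divisor at $u$, and put $S=\widehat\cO_u[x_1^{1/e},\dots,x_k^{1/e}]$ for a suitable $e$. Over $S[1/x_1\cdots x_k]$, the connection is a direct sum of regular connections twisted by forms $d\phi_j$. Moreover, each \emph{exponent} $\phi_j$, and each difference $\phi_j-\phi_{j'}$, either lies in $S$ or is a unit of $S$ divided by a monomial. In particular, the polar divisors of the exponents are totally ordered. The exponents are unique modulo $S$. Goodness is preserved by pullback along morphisms of normal crossing pairs.

\begin{proof}[Proof of Theorem \ref{thm:regular}]
\emph{Step 1: the connection.} Let $V$ be the representation of $G$ given by $\cF$. On $U_0\an$, let $\cM\subset\cF(*D)$ be the subsheaf killed by $\ker a$. This is an $\cO$-linear condition, so $\cM$ is coherent over $\cO(*D)$. Outside $D$ it equals $V^G\otimes\cO$. The action of $L$ gives $\cM$ a flat meromorphic connection extending the trivial one. As $\cM$ is determined inside $\cF(*D)$ by its restriction to $Y^\circ$, it is compatible with changes of chart. The sections we want to extend are horizontal sections of $\cM$.

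By assumption, the restrictions of $\cF$ to all thickenings of $D$ are algebraizable. Taking their limit on $U_0$, inverting $D$ and repeating the construction, we obtain a connection on the \emph{algebraic} formal completion of $U_0$ along $D$. It has the same completions as $\cM$ at the closed points of $D$.

Apply Theorem \ref{thm:kedlaya} to it on each component of $U_0$. The resulting modification is dominated by the blow-up of an ideal $J$. By Lemma \ref{lem:flatten}, there is a smooth projective modification $Y'\to Y$, with simple normal crossing boundary $D'$, such that $J$ becomes invertible on an open subset of $U_0\times_YY'$ that surjects onto $Y'$. So $Y'$ is covered by charts on which the connection is good everywhere.

\emph{Step 2: the slopes vanish.} Let $R=\sum r_iD'_i$, where $r_i\in\mathbb Q_{\ge0}$ is the largest slope of the connection at the generic point of the component $D'_i$. Suppose $R\ne0$, and choose $m$ with $mR$ integral. Let $d$ be the rank of $\cM$.

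At the generic point of a component with $r_i>0$, list the Levelt--Turrittin exponents $\phi_1,\dots,\phi_d$ with multiplicity. The term of pole order $mkr_i$ in $\sum_j\phi_j^{mk}$ is Galois invariant and independent of choices. It defines a rational section $\sigma_k$ of $\cO(mkR)|_{D'_i}$.

Let $u$ be a closed point of $R_{\mathrm{red}}$ in a good chart, and let $x^R$ be the monomial with divisor $R$. The Levelt--Turrittin decomposition is compatible with extension of the residue field. So the expansion of $x^{mkR}\sigma_k$ at $u$ is the restriction to $D'_i$ of $\sum_j(x^R\phi_j)^{mk}$, where the $\phi_j$ are now the exponents at $u$. All $x^R\phi_j$ lie in $S$. Hence $\sigma_k$ is regular, and its values on different components agree. These values depend only on the exponents, so they are compatible with changes of chart. We obtain sections $\sigma_k$ of $\cO(mkR)$ on $R_{\mathrm{red}}$.

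Since the polar divisors at $u$ are totally ordered, one of the numbers $c_j=(x^R\phi_j)(u)$ is nonzero. The power sums $\sum_jc_j^{mk}$, for $1\le k\le d$, therefore do not all vanish. Thus $\cO(mR)$ is semiample on $R_{\mathrm{red}}$, contradicting Lemma \ref{lem:ueda}. Hence $R=0$.

\emph{Step 3.} In particular, $\cM$ is regular at the general points of every component of $D$. By \cite[II, Th\'eor\`eme 4.1]{De} it is regular, and its single-valued horizontal sections are meromorphic. A section over $Y^\circ$ thus extends uniquely to a section of $\cF(*D)$ on $Y\an$. By Theorem \ref{thm:CS}(2), it comes from some $\cF(nD)$.
\end{proof}

\begin{cor}\label{cor:orbit}
If all line bundles on $Y\an$ are algebraizable, then $Y$ satisfies GAGA.
\end{cor}

\begin{proof}
Say that a holomorphic representation of $G$ \emph{extends} if it comes from a coherent sheaf on $Y\an$. Algebraic representations extend, and so do tensor products of representations that extend. Apply Theorem \ref{thm:regular} to $\mathcal Hom$ sheaves. It shows that a morphism $\cF_1\to\cF_2$ over $Y^\circ$ extends to a morphism $\cF_1(-nD)\to\cF_2$. So the representations that extend are stable under kernels and direct summands.

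Let $\cF$ be coherent on $Y\an$, with representation $V$. We prove that $\cF$ is algebraizable by induction on $\dim V$. If $V=0$, use Lemma \ref{lem:sorites}(2).

Otherwise, let $\mathfrak r$ be the radical of the Lie algebra of $G$. By Lie's theorem, $\mathfrak r$ has a nonzero eigenspace $V_\chi\subset V$. The character $\chi$ is $G$-invariant because $G$ is connected. So $V_\chi$ is the kernel of an equivariant map $V\to\mathfrak r^\vee\otimes V$, and it extends. It is semisimple by Levi's and Weyl's theorems. Hence $V$ contains an irreducible subrepresentation $V'$ which extends and on which $\mathfrak r$ acts by scalars.

The map $G\to\mathrm{PGL}(V')$ factors through the semisimple quotient of $G$, so it is algebraic. The character $\det V'$ extends to a reflexive sheaf of rank one, that is, to a line bundle. It is therefore algebraic by hypothesis. Since $\mathrm{GL}(V')\to\mathrm{PGL}(V')\times\Gm$ is finite \'etale, $V'$ is algebraic.

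The inclusion $V'\subset V$ thus extends to a map $\cG\an\to\cF$ with $\cG$ coherent on $Y$. Its kernel and cokernel are algebraizable by induction. So is $\cF$, by Lemma \ref{lem:sorites}(1).
\end{proof}

\section{GAGA theorems}\label{sec:gaga}

\begin{prop}\label{prop:heart}
An underived cohomologically proper stack $X$ satisfies GAGA if and only if, for every $x\in X(\C)$, all line bundles on $Y_x\an$ are algebraizable.
\end{prop}

\begin{proof}
The condition is necessary by Lemma \ref{lem:sorites}(3), since $Y_x\to X$ is projective.

For sufficiency we use noetherian induction, and assume that every closed substack other than $X$ satisfies GAGA. If $X$ is not integral, there are nonzero ideals $I,I'$ with $II'=0$. Every coherent sheaf $\cF$ on $X\an$ is then an extension of the algebraizable sheaves $\cF/I\cF$ and $I\cF$. So we may assume that $X$ is integral.

We claim that there is a projective morphism $f\colon X'\to X$, finite \'etale and surjective over a dense open substack, such that $X'$ satisfies GAGA. If $X$ has a dense open point $x$, take $X'=Y_x$. Its boundary is projective over a smaller closed substack of $X$, so Corollary \ref{cor:orbit} applies. Otherwise $X$ has a nonconstant rational function. Let $X'\subset X\times\bP^1$ be the closure of its graph. The fibers of $X'\to\bP^1$ are smaller closed substacks of $X$, so Lemma \ref{lem:pencil} applies.

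Let $f_2\colon X'\times_XX'\to X$ be the projection, and let $\cF$ be coherent on $X\an$. The equalizer of $f_*f^*\cF\rightrightarrows f_{2*}f_2^*\cF$ is algebraizable. The map from $\cF$ to it is an isomorphism over a dense open substack. Lemma \ref{lem:sorites}(2) concludes.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Let $X$ be derived. We recall from \cite[\S\S5--7]{Po} some facts that do not use properness. Analytification is $t$-exact and conservative. The $t$-structures on $\Coh(X)$ and $\Coh(X\an)$ are left and right complete. Their hearts, and the cohomology of objects in the hearts, are those of the truncations of $X$ and $X\an$. For $\cF,\cG\in\Coh^{\mathrm b}(X)$, the complex $\mathcal Hom(\cF,\cG)$ is bounded below, has coherent cohomology, and commutes with analytification.

Suppose that analytification is fully faithful. Taking maps from $\cO_X$ shows that it preserves cohomology. So $X$ is cohomologically proper by Theorem \ref{thm:comparison}.

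Conversely, suppose that $X$ is cohomologically proper. By Theorem \ref{thm:comparison}, analytification preserves the cohomology of bounded below coherent complexes, in particular that of $\mathcal Hom(\cF,\cG)$. So it is fully faithful on $\Coh^{\mathrm b}(X)$. By completeness, $\Coh$ is the limit of its subcategories $\Coh^{[-n,n]}$ along the truncation functors, on both sides. Hence analytification is fully faithful on $\Coh(X)$. With Theorem \ref{thm:CS}, this proves Theorem \ref{A}.

Still assume that $X$ is cohomologically proper. If analytification is essentially surjective on hearts, it is so on each $\Coh^{[-n,n]}$ by induction on the amplitude. It is then an equivalence, by passing to the limit. The converse follows from $t$-exactness. Theorem \ref{B} now follows from Proposition \ref{prop:heart} and Lemma \ref{lem:pic}.
\end{proof}

\begin{rem}\label{rem:proper}
If $X$ is proper, it is cohomologically proper \cite[\S5]{PY}. Its $\C$-points are closed and the groups $G_x^\circ$ are abelian varieties. So each $Y_x\an$ is a gerbe with no nontrivial line bundles, and Theorem \ref{B} contains \cite[Theorem 7.2]{Po}.
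\end{rem}

\section{Applications}

The conditions of Theorem \ref{B} depend only on the truncation. The results below therefore apply to all derived enhancements of finite type.

\subsection{Formal GAGA}
Put $A=\C[\![\varepsilon]\!]$. A stack $X$ \emph{satisfies formal GAGA over $A$} if $\Coh^\heartsuit(X_A)\to\lim_n\Coh^\heartsuit(X_{A/\varepsilon^n})$ is an equivalence.

\begin{cor}\label{cor:formal}
Let $X$ be cohomologically proper with affine stabilizers. If $X$ satisfies formal GAGA over $A$, then it satisfies GAGA.
\end{cor}

\begin{proof}
Formal GAGA ascends along projective morphisms, by Grothendieck's argument. Namely, for $f\colon\bP(\cG)\to X$, formal coherent sheaves have presentations by twists of pullbacks, and $f_*$ commutes with completion. So formal GAGA holds for $Y=Y_x$.

Let $\alpha\in H^1(Y,\cO)$. Algebraize the formal line bundle $\exp(\varepsilon\alpha)$ and take the reflexive hull. We get a line bundle $\mathcal L$ on the regular stack $Y_A$, with the same completion. Its restriction to $Y^\circ_A$ is a character of $(G_x^\circ)_A$. This character is defined over $\C$, because $A$ is a domain. The boundary divisors are also defined over $\C$. So $\mathcal L$ is pulled back from $Y$. Reducing modulo $\varepsilon^2$ gives $\alpha=0$, and Theorem \ref{B} applies.
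\end{proof}

\subsection{Reductive stabilizers}

\begin{cor}\label{cor:reductive}
Let $X$ be a $1$-stack with affine stabilizers, reductive at the closed points. Then $X$ satisfies GAGA if and only if it is cohomologically proper. In particular, a $1$-stack with affine stabilizers and a proper good moduli space satisfies GAGA.
\end{cor}

\begin{proof}
We must show that $H^1(Y,\cO)=0$ for $Y=Y_x$. By \cite[Theorem 1.1]{AHR}, $X$ has an \'etale cover by quotients of affine schemes by reductive groups. Let $Y'\to Y$ be the induced cover. Every connected component of $Y'$ or of $Y'\times_YY'$ has a dense open point.

A component of $Y'$ is projective over its image in one of these quotients. This image is of the form $[\Spec B/H]$ with $H$ reductive and $B^H=\C$. It is cohomologically proper, and it satisfies formal GAGA by \cite[Theorem 1.1]{GZB}. Corollary \ref{cor:formal} and Lemmas \ref{lem:sorites} and \ref{lem:pic} give $H^1(Y',\cO)=0$.

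A class in $H^1(Y,\cO)$ is therefore given by a cocycle on $Y'\times_YY'$, which is necessarily locally constant. Over $Y^\circ=BG_x^\circ$ it is the coboundary of a locally constant function, since $G_x^\circ$ is connected. This function extends to $Y'$, so the class vanishes.

Finally, a stack with a proper good moduli space is cohomologically proper, and its closed points have reductive stabilizers \cite{Al}.
\end{proof}

\begin{eg}\label{eg:weights}
Let $G=\Ga\rtimes\Gm$, where the coordinate $u$ of $\Ga$ has weight $1$. Let $G$ act on $\bA^1$ through $\Gm$, so that the coordinate $t$ has weight $\pm1$. Denote the quotient stack by $X_\pm$. Both stacks are cohomologically proper. Both have a closed point with stabilizer $G$ and an open point with stabilizer $\Ga$. The orbit models are $BG$ and $X_\pm$, and
\[ H^1(BG,\cO)=0,\qquad H^1(X_\pm,\cO)=(\C[t]\,u)^{\Gm}. \]
So $X_+$ satisfies GAGA and $X_-$ does not. On $X_-\an$, the cocycle $e^{tu}$ defines a non-algebraizable line bundle.
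\end{eg}

\section{Appendix: complements on de Rham complexes and blow-ups}

\subsection{De Rham complexes}

\begin{lem}\label{lem:contract}
Let $P_\bullet\to V$ be a smooth hypercover of affine schemes, and let $M$ be a cosimplicial module over $\cO(P_\bullet)$. For $p>0$, the cosimplicial module $\Omega^p_{P_\bullet/V}\otimes M$ is acyclic.
\end{lem}

\begin{proof}
Put $B=\cO(P_\bullet)$ and $\Omega=\Omega^1_{P_\bullet/V}$. A map from $\Omega$ to a cosimplicial module $M_1$ is a section of $B\oplus M_1\to B$ in cosimplicial $\cO(V)$-algebras. If $M_1\to M_2$ is surjective, the relative matching maps of $B\oplus M_1\to B\oplus M_2$ are square-zero surjections. The latching maps of $B$ are smooth, so sections lift, degree by degree. Thus $\Omega$ is a projective cosimplicial module.

In particular, $(\mathrm{id},0)\colon\Omega\to\Omega\times\Omega$ lifts to the path object $n\mapsto\prod_{\Delta^1_n}\Omega^1_{P_n/V}$. This is a $B$-linear cosimplicial homotopy from the identity to zero. It persists after applying $\wedge^p(-)\otimes M$ degreewise.
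\end{proof}

In the next lemma, tensor products are over $\cO(S)$. The de Rham differential extends to them, since it is a differential operator over $\cO(S)$. The proof follows the methods of \cite{Gr,De}.

\begin{lem}\label{lem:dR}
Let $h\colon P\to S$ be a morphism of affine schemes of finite type, with $P$ smooth. Let $t\in\cO(S)$ be invertible on $P$, and put $S_0=\{t=0\}$. There are equivalences, natural in $(h,t)$:
\begin{enumerate}
\item $\cO_{S\an}\otimes\Omega^\bullet(P)\simeq Rh_*\C$;
\item $\widehat{\cO(S)}\otimes\Omega^\bullet(P)\simeq\RG(S_0\an,(Rh_*\C)|_{S_0})$, where the completion is $t$-adic;
\item $\psi_t(Rh_*\C)\simeq(Rh^+_*\C)|_{S_0}$, where $h^+$ is the restriction of $h$ to $P^+=\{t\in\mathbb R_{>0}\}$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) we use the map to $h_*\Omega^\bullet_{P\an}$. In (2) we use (1) and the maps
\[ \widehat{\cO(S)}\otimes\Omega^\bullet(P)\to\RG\big(S_0\an,\widehat\cO_{S\an}\otimes\Omega^\bullet(P)\big)\leftarrow\RG\big(S_0\an,(\cO_{S\an}\otimes\Omega^\bullet(P))|_{S_0}\big). \]
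In (3) we use restriction from the infinite cyclic cover $P\an\times_{\C^*}\C$ to $P^+$. All these maps are natural. To see that they are equivalences, extend $h$ to a projective map $\bar h\colon\overline P\to S$, with $\overline P$ smooth and $D=\overline P\smallsetminus P$ a simple normal crossing divisor. Let $D'\subset D$ be the support of $\operatorname{div}(t)$.

For a divisor $E$ supported on $D$, put $K(E)=\Omega^\bullet_{\overline P}(\log D)(E)$. Cartan's formula for the local vector field $x_i\partial_{x_i}$ gives two facts:
\begin{itemize}
\item $K(E)/K(E-D_i)$ is acyclic, algebraically and analytically, if $E$ has nonzero multiplicity along $D_i$;
\item $K(E)\an$ is exact along $D_i$ if this multiplicity is negative.
\end{itemize}
We have $\Omega^\bullet(P)\simeq\colim_m\RG(\overline P,K(mD))$. By GAGA for $\bar h$ and the first fact,
\[ \cO_{S\an}\otimes\Omega^\bullet(P)\simeq\colim_mR\bar h_*K(mD)\an\simeq R\bar h_*K(0)\an\simeq Rh_*\C. \]
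This proves (1).

The terms of $K(mD)$ have coherent higher direct images. So the two completed complexes in (2) are
\[ \colim_mR\lim_a\RG(\overline P,K(mD)/t^a)\quad\text{and}\quad\colim_mR\lim_aR\bar h_*(K(mD)/t^a)\an. \]
For $a>m$, the first fact shows that the maps $K(mD)/t^a\leftarrow K(0)/t^a\to K(0)/K(-D')$ are quasi-isomorphisms. By the second fact, $K(-D')\an$ is exact along $D'$. The three terms of the zigzag are thus the hypercohomology of $K(0)/K(-D')$, algebraic for the first and analytic for the other two. They agree by Grothendieck's comparison theorem: $K(0)$ computes the cohomology of $P$, and $K(-D')$ that of $\overline P\smallsetminus(D-D')$ relative to $D'$.

By properness, (3) can be checked on $\overline P$ near a point of $D'$, in a polydisc where $t$ is a monomial. Rotating one coordinate identifies the cyclic cover there with $P^+\times\mathbb R$.
\end{proof}

\subsection{Blow-ups}
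A \emph{model} of a smooth connected stack $Y$ is a smooth stack obtained from $Y$ by a sequence of blow-ups in nonzero ideals. Any two models are dominated by a third. The following lemma lets us apply Theorem \ref{thm:kedlaya} to a stack without any functoriality in that theorem.

\begin{lem}\label{lem:flatten}
Let $p\colon U\to Y$ be a connected chart and $J\subset\cO_U$ a nonzero ideal. There is a model $Y'$ such that $J$ becomes invertible on an open subset of $U'=U\times_YY'$ which is dense in every fiber over $Y'$. The same then holds for every model dominating $Y'$.
\end{lem}

\begin{proof}
The last assertion is clear. Let $N(Y')\subset U'$ be the union of those components of fibers along which $J\cO_{U'}$ is nowhere invertible. It is closed, by semicontinuity of fiber dimension, and these sets form an inverse system. Suppose that all are nonempty. Then they contain a compatible system of points. These are the centers of a valuation ring $W$ of $\C(U)$.

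\emph{Step 1.} Take a chart $T$ of $U\times_Y\Spec W$ through the closed point of the diagonal section. Localize $T$ at the generic point of the corresponding component of its closed fiber. As $T$ is smooth over $W$, we get a valuation ring all of whose primes are generic points of fibers over $\Spec W$. Restrict it along $T\to U$ to a valuation $v$ of $\C(U)$.

On every $U'$, the centers of $v$ and of its coarsenings are generic points of fibers over $Y'$. The center of $v$ lies in $N(Y')$. We reach a contradiction by showing that $J$ is invertible at the center of $v$ on some model. We use only the first of these properties, and induct on the rank of $v$. Rank zero is trivial.

Let $\Gamma$ be the smallest nonzero convex subgroup of the value group. By induction, we may assume that $J$ is invertible at the center of $v$ modulo $\Gamma$. Dividing $J$ by its divisorial part, we may assume that $v(J)\in\Gamma$. If $v(J)=0$ we are done.

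\emph{Step 2.} Let $\xi$ be the center of $v$ on $U$, let $\eta=p(\xi)$, and let $\mathfrak m$ be the ideal of the closure of $\eta$. Shrink $U$ around $\xi$ so that $p^{-1}(\eta)$ is irreducible. Let $s$ be the number of components of the geometric fiber over $\eta$. Choose $n$ with $v(\mathfrak m^n)>v(J)$, and put $J_1=J+\mathfrak m^n\cO_U$. If $J_1$ becomes invertible at the center of $v$, it is generated there by an element of $J$. So it suffices to treat $J_1$.

Put $Z=V(\mathfrak m^n)$. Let $\Pi\subset Z$ be the subfunctor of those $S\to Z$ such that $J$ vanishes on $U\times_YS$. It is a closed substack over a dense open part of $Z$. To see this, take a chart $S$ of $Z$ and a surjective chart $P$ of $U\times_YS$. By flatness and generic freeness, $\cO(P)$ is a projective $\cO(S)$-module after replacing $S$ by a dense open subset. There $\Pi$ is cut out by the coefficients of the elements of $J\cO(P)$.

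Let $I$ be the ideal of the schematic closure of this substack in $Y$, and let $Y'$ be a model on which $I$ is invertible. Define $\xi'$, $\eta'$ and $\mathfrak m'$ on $Y'$ as above. Over a neighborhood of $\eta'$ we can write $J_1\cO_{U'}=I\cdot J_2$. The ideal $J_2$ does not vanish on the whole fiber over $\eta'$. Otherwise $J_1\cO_{U'}\subset I\mathfrak m'\cO_{U'}$ there, so $V(I\mathfrak m')$ would map to $\Pi$ near $\eta'$. This would give $I\cO_{Y'}\subset I\mathfrak m'$, which is impossible.

If $J_2$ is the unit ideal at $\xi'$, we are done. If not, the fiber over $\eta'$ has a component other than that of $\xi'$. The geometric fiber over $\eta'$ still has $s$ components, so shrinking $U'$ around $\xi'$ lowers this number. Since $v(J_2)\in\Gamma$, we can repeat Step 2 with $J_2$ in place of $J$. The process stops after at most $s$ rounds.
\end{proof}

\end{document}
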